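\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\tp}[1]{{}^{t}\!#1}

\begin{document}
\title{Theta Constants and Nef Divisors\\ on Moduli Spaces of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

For $g\geq2$ the quotient $\calA_g$ of the Siegel space $\HH_g$ by
$\Gamma_g=\on{Sp}(2g,\ZZ)$ parametrizes principally polarized complex abelian
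varieties of dimension $g$. We write $\calA_g^*$ for its \emph{perfect cone
compactification}. For $g=2$ and $3$ the perfect cone decomposition equals the
second Voronoi decomposition (see \cite[Section~I]{HS}), so in these cases
$\calA_g^*$ is the Voronoi compactification. Let $L$ be the $\QQ$-line bundle
of modular forms of weight $1$, and let $D$ be the boundary divisor. The
purpose of this note is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $g\geq2$. The class $aL-bD$ on $\calA_g^*$ is nef precisely when $b\geq0$
and $a\geq12b$.
\end{theorem}

For $g=2,3$ this is the main theorem of Hulek \cite{Hu}. It was extended to
$g=4$ by Hulek and Sankaran \cite{HS}, and to all $g$ and all characteristics
by Shepherd-Barron \cite{SB1}. We work over $\CC$, and we allow any $g$ because
the argument is the same in every genus.

Replacing $\Gamma_g$ by the principal congruence subgroup $\Gamma_g(n)$ gives a
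variety $\calA_g^*(n)$ with reduced boundary $D(n)$. We also recover the
consequences drawn in \cite{Hu}.

\begin{corollary}\label{cor1}
The class $aL-bD(n)$ on $\calA_g^*(n)$ is nef precisely when $b\geq0$ and
$a\geq12b/n$. It is ample precisely when both inequalities are strict.
\end{corollary}

\begin{corollary}\label{cor2}
Let $g=2$ or $3$ and $n\geq3$. The canonical class of $\calA_g^*(n)$ is nef
precisely when $(g+1)n\geq12$, and ample precisely when $(g+1)n>12$.
\end{corollary}

The difficulty in Theorem~\ref{main} comes from curves in the boundary. The
first proof in \cite{Hu} uses the extended Torelli map to pass the question to
$\overline{\mathcal M}_2$ and $\overline{\mathcal M}_3$, and quotes the answer
there from Faber \cite{Fa}. The second quotes a theorem of Weissauer \cite{We}
for curves meeting $\calA_g$. It then treats the other curves case by case,
using the fibration of a boundary component over $\calA_{g-1}^*(n)$. This
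method is carried further in \cite{HS}. The proofs in \cite{SB1} and \cite{SB2}
first use Kummer varieties to exclude base points on the locus of torus rank at
most $1$. They then move curves into minimal boundary strata by torus actions
and study those strata.

Here we treat all curves at once. We need no induction, no stratification, and
no degenerations of curves or abelian varieties. The only results we quote are
the theta transformation formula and the construction and projectivity of the
compactification.

The idea is to pass to a high level $n$ and to divide the boundary components
into two classes. If $G$ is a cusp form of level $1$, then $G(n\tau)$ has the
same weight as $G$, but vanishes $n$ times as fast along the components at the
standard cusp. So these components cost only a multiple of $L$ which tends to
$0$ as $n$ grows. Along all other components the theta constants
$\theta_{0\beta}$ with $\beta\in\frac1n\ZZ^g$ vanish, on average, with the
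required ratio $1/12$ of order to weight. Most of them are nonzero at any given
point of the chart at the standard cusp, even at a boundary point, because they
are the values of a Fourier series in $\beta$ with constant term $1$.

The device of obtaining $1/12$ by averaging over many characteristics, after
discarding the few whose theta constants vanish at a given point, is due to
Weissauer \cite{We}. It was adapted to a boundary component in
\cite[Section~4]{Hu}. Multiplication by large integers, on the universal
abelian variety, is used in \cite{SB2} to make certain coefficients small. What
appears to be new is the restriction to the characteristics $(0,\beta)$ and
their combination with $G(n\tau)$.

\section{Geometry of the boundary}

We recall what we need from the toroidal construction; see
\cite[Chapter~III]{AMRT} and \cite{Nam}. Vectors are rows,
$e(z)=\exp(2\pi iz)$, and $\equiv$ between divisors denotes $\QQ$-linear
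equivalence. The perfect cone decomposition $\Sigma$ consists of the cones over
the faces of the convex hull of the matrices $\tp{v}v$, $0\neq v\in\ZZ^g$. Its
rays form a single orbit under $\on{GL}(g,\ZZ)$.

\medskip\noindent(A) \emph{Level covers.}
The group $\Gamma_g/\Gamma_g(n)$ acts on the normal projective variety
$\calA_g^*(n)$ with quotient map $p_n:\calA_g^*(n)\to\calA_g^*$. The classes
$L$ and $D$ are $\QQ$-Cartier, $p_n^*D=nD(n)$, and we write $L$ also for
$p_n^*L$. A nonzero modular form $F$ of weight $k$ and level $n$ has an
effective divisor $\on{div}F\equiv kL$.

\medskip\noindent(B) \emph{Projectivity.}
The class $L$ is the pull-back of an ample class on the Satake
compactification, and $-D$ is ample relative to that compactification. The
latter is Tai's projectivity criterion \cite[IV.2]{AMRT}, \cite[V.5]{FC},
applied to the convex hull defining $\Sigma$. We can therefore fix, once and
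for all, integers $k,l>0$ such that $kL$ and $lD$ are Cartier and $kL-lD$ is
very ample. We need no information about the size of $k/l$.

\medskip\noindent(C) \emph{The standard chart.}
Let $T_\Sigma$ be the embedding of the torus
$T=\on{Sym}_g(\CC)/\on{Sym}_g(\ZZ)$ defined by $\Sigma$, and write $[w]\in T$
for the class of a matrix $w$. Let $U\subset T_\Sigma$ be the interior of the
closure of the image of $\HH_g$, and let $\partial$ be the reduced divisor
$U\setminus T$. Sending $[\tau/n]$ to the class of $\tau$ extends to a
holomorphic map
$$
\varphi_n:U\longrightarrow\calA_g^*(n),\qquad \varphi_n^*D(n)=\partial .
$$
The map $\varphi_1$ is surjective, and $\varphi_n$ is a local isomorphism for
$n\geq3$. The pull-back of $L$ to $U$ is trivial, and a modular form $F$ of
level $n$ pulls back to the holomorphic function on $U$ whose value at
$[\tau/n]$ is $F(\tau)$. For an integer $r\geq1$ the map $[w]\mapsto[rw]$,
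which raises all toric coordinates to the $r$-th power, extends to a surjection
$\mu_r:U\to U$. We have
$$
\mu_r^*\partial=r\partial,\qquad p_n\varphi_n=\varphi_1\mu_n .
$$

\medskip\noindent(D) \emph{Boundary components.}
Let $n\geq3$. The limits of the points $\tau\in\HH_g$ as
$\on{Im}\tau_{11}\to\infty$ fill an open part of a component $D_0$ of $D(n)$,
with local equation $e(\tau_{11}/n)$. Every component of $D(n)$ has the form
$D_\gamma=\gamma^{-1}(D_0)$ with $\gamma\in\Gamma_g$. Write the $(g+1)$-st row
of $\gamma$ as $(c,d)$ with $c,d\in\ZZ^g$. Then $D_\gamma$ depends only on the
primitive vector $(c,d)$ modulo $n$.

\medskip
We call a component of $D(n)$ \emph{near} if it meets the open set
$\varphi_n(U)$, and \emph{far} otherwise.

\begin{lemma}\label{far}
If $D_\gamma$ is far, then $c\notin n\ZZ^g$.
\end{lemma}

\begin{proof}
Suppose that $c\in n\ZZ^g$. Then $d$ is primitive modulo $n$. As $g\geq2$, it
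is congruent to the first row of some $M\in\on{GL}(g,\ZZ)$. Hence
$D_\gamma=D_{\gamma'}$ with $\gamma'=\on{diag}(\tp{M}^{-1},M)$. Since $\Sigma$
is $\on{GL}(g,\ZZ)$-invariant, $\gamma'$ preserves $\varphi_n(U)$. As $D_0$ is
near, so is $D_{\gamma'}$.
\end{proof}

\section{The near components}

\begin{proposition}\label{propZ}
Let $n\geq3$ and $u\in U$. There is an effective $\QQ$-divisor
$Z_n\equiv\frac{k}{nl}L$ on $\calA_g^*(n)$ such that

\noindent{\rm(i)} $Z_n=nD(n)$ in a neighbourhood of $\varphi_n(u)$,

\noindent{\rm(ii)} $Z_n$ has multiplicity at least $n$ along every near
component.
\end{proposition}

\begin{proof}
Put $\psi=\varphi_1\mu_{n^2}:U\to\calA_g^*$. By (B) there is a modular form $G$
of weight $k$ and level $1$ with $\on{div}G=lD+E$, where $E$ is effective and
does not contain $\psi(u)$. The function $G_n(\tau)=G(n\tau)$ is a modular form
of weight $k$ and level $n$. We set
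$$
Z_n=\frac1{nl}\on{div}G_n .
$$
The functions $\varphi_n^*G_n$ and $\psi^*G$ agree, since both take the value
$G(n\tau)$ at $[\tau/n]$. As $\psi^*D=n^2\partial$, this gives
$$
\varphi_n^*\bigl(Z_n-nD(n)\bigr)
=\frac1{nl}\bigl(n^2l\,\partial+\psi^*E\bigr)-n\partial
=\frac1{nl}\psi^*E .
$$
The right hand side is effective and does not contain $u$. Both claims follow
because $\varphi_n$ is a local isomorphism.
\end{proof}

\section{The far components}

In this section $n\geq4$ is a power of $2$, and $\|t\|$ denotes the distance
from $t\in\RR$ to the nearest integer. For $m=(m',m'')\in\RR^{2g}$ consider the
theta constant
$$
\theta_m(\tau)=\sum_{q\in m'+\ZZ^g}e\bigl(\tfrac12\,q\tau\,\tp{q}+q\cdot m''\bigr).
$$
For
$\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\
\gamma_3&\gamma_4\end{smallmatrix}\right)\in\Gamma_g$ put
$\gamma\cdot m=m\gamma^{-1}+\frac12\bigl(\on{diag}(\gamma_3\,\tp{\gamma_4}),
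\on{diag}(\gamma_1\,\tp{\gamma_2})\bigr)$. The transformation formula
\cite[II.5 and V.1]{I} states that
$$
\theta_{\gamma\cdot m}(\gamma\tau)=\kappa_\gamma\,e\bigl(\tfrac12Q_\gamma(m)\bigr)
\det(\gamma_3\tau+\gamma_4)^{1/2}\,\theta_m(\tau),
$$
where $\kappa_\gamma^8=1$ and $Q_\gamma$ is a polynomial of degree at most $2$
with integer coefficients. For $m\in\frac1n\ZZ^{2g}$ the power
$\vartheta_m=\theta_m^{2n^2}$ depends only on $m$ modulo $\ZZ^{2g}$, and the
formula becomes
\begin{equation}\label{transf}
\vartheta_{\gamma\cdot m}(\gamma\tau)
=\det(\gamma_3\tau+\gamma_4)^{n^2}\,\vartheta_m(\tau).
\end{equation}
If $\gamma\in\Gamma_g(n)$, then $\gamma\cdot m-m\in\ZZ^{2g}$. So $\vartheta_m$
is a modular form of weight $n^2$ and level $n$. We shall use the
characteristics $m=(0,\beta)$ with $\beta$ in the group
$B_n=\frac1n\ZZ^g/\ZZ^g$.

\begin{lemma}\label{order}
The form $\vartheta_{0\beta}$ vanishes along $D_\gamma$ to order at least
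$n^3\|c\cdot\beta-\frac12c\cdot d\|^2$.
\end{lemma}

\begin{proof}
Let $m_1$ be the first coordinate of $m$. Adding $it$ to $\tau_{11}$, where
$t>0$, multiplies each term of $\theta_m$ by
$\exp(-\pi tq_1^2)\leq\exp(-\pi t\|m_1\|^2)$. It multiplies the local equation
of $D_0$ by $\exp(-2\pi t/n)$. Hence $\vartheta_m$ has order at least
$n^3\|m_1\|^2$ along $D_0$. By (\ref{transf}) the order of $\vartheta_m$ along
$D_\gamma$ equals that of $\vartheta_{\gamma\cdot m}$ along $D_0$. The first
coordinate of $\gamma\cdot(0,\beta)$ is $-c\cdot\beta+\frac12c\cdot d$.
\end{proof}

\begin{lemma}\label{nonvanishing}
There is a holomorphic function $f$ on $U\times\CC^g$, periodic under $\ZZ^g$
in the second variable, with $f([\tau/2],\beta)=\theta_{0\beta}(\tau)$ for
$\beta\in\RR^g$. For each fixed $s\in U$ the proportion
$$
\delta_n=n^{-g}\,\#\{\beta\in B_n;\ f(s,\beta)=0\}
$$
tends to $0$ as $n\to\infty$.
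\end{lemma}

\begin{proof}
For $q\in\ZZ^g$ the linear form $w\mapsto qw\,\tp{q}$ is non-negative on all
cones of $\Sigma$. So the character $\chi_q([w])=e(qw\,\tp{q})$ is regular on
$T_\Sigma$. We have $|\chi_q|\leq1$ on the image of $\HH_g$, and hence on $U$.
Since $U$ is open, each of its points has a neighbourhood $V$ whose translate
by $[-i\eps\mathbf 1_g]\in T$ lies in $U$ for some $\eps>0$. Then
$|\chi_q|\leq\exp(-2\pi\eps\,q\cdot q)$ on $V$. Therefore
$$
f(s,\beta)=\sum_{q\in\ZZ^g}\chi_q(s)\,e(q\cdot\beta)
$$
converges locally uniformly on $U\times\CC^g$, and is the required function.

For fixed $s$ this Fourier series has constant term $\chi_0=1$. It is thus a
nonzero real analytic function of $\beta\in\RR^g$, and its zeros in $[0,1]^g$
form a compact set $N$ of measure zero. The cubes of side $1/n$ centred at the
points of $N\cap\frac1n\ZZ^g$ do not overlap. So $\delta_n$ is at most the
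volume of the $(\sqrt g/n)$-neighbourhood of $N$, which tends to
$\on{vol}(N)=0$.
\end{proof}

\begin{proposition}\label{propTheta}
Let $s$ and $\delta_n$ be as in Lemma~\ref{nonvanishing}, and let $u\in U$
satisfy $\mu_{n/2}(u)=s$. There is an effective $\QQ$-divisor
$\Theta_n\equiv(1-\delta_n)L$ on $\calA_g^*(n)$ such that

\noindent{\rm(i)} $\Theta_n$ does not contain $\varphi_n(u)$,

\noindent{\rm(ii)} $\Theta_n$ has multiplicity at least
$n\left(\frac1{12}-\frac{\delta_n}4\right)$ along every far component.
\end{proposition}

\begin{proof}
We set
$$
\Theta_n=\frac1{n^{g+2}}\sum_{\beta\in B_n,\ f(s,\beta)\neq0}
\on{div}\vartheta_{0\beta}.
$$
There are $(1-\delta_n)n^g$ summands, each of class $n^2L$. The value of
$\varphi_n^*\vartheta_{0\beta}$ at $u$ is $f(s,\beta)^{2n^2}$, which proves
(i).

Let $D_\gamma$ be far. By Lemma~\ref{far} the homomorphism $B_n\to\RR/\ZZ$,
$\beta\mapsto c\cdot\beta$, is non-trivial. Since $n$ is a power of $2$, its
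image is a cyclic group of even order $2h$, and so contains $\frac12c\cdot d$.
Thus $c\cdot\beta-\frac12c\cdot d$ takes each value in this group equally
often, and
$$
\frac1{n^g}\sum_{\beta\in B_n}\bigl\|c\cdot\beta-\tfrac12c\cdot d\bigr\|^2
=\frac1{2h}\sum_{j=1-h}^{h}\Bigl(\frac j{2h}\Bigr)^2
=\frac1{12}+\frac1{24h^2}>\frac1{12}.
$$
As $\|t\|^2\leq\frac14$, omitting the $\beta$ with $f(s,\beta)=0$ lowers the
left hand side by at most $\delta_n/4$. Now (ii) follows from
Lemma~\ref{order}.
\end{proof}

\section{Curves through a given point}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the conditions are sufficient. Since $L$ is nef and
$aL-bD=(a-12b)L+b(12L-D)$, it is enough to prove that $12L-D$ is nef.

Let $C\subset\calA_g^*$ be an irreducible curve and $x\in C$ any point. Fix a
rational number $\lambda>12$ and, by (C), a point $s\in U$ with
$\varphi_1\mu_2(s)=x$. By Lemma~\ref{nonvanishing} all sufficiently large
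powers $n$ of $2$ satisfy
\begin{equation}\label{large}
\lambda\Bigl(\frac1{12}-\frac{\delta_n}4\Bigr)\geq1 .
\end{equation}
For such an $n$ choose $u\in U$ with $\mu_{n/2}(u)=s$ and put $P=\varphi_n(u)$.
Then $p_n(P)=\varphi_1\mu_n(u)=x$. With the divisors of
Propositions~\ref{propZ} and \ref{propTheta} we form
$$
R=\lambda\Theta_n+Z_n-nD(n)\equiv p_n^*(\lambda_nL-D),\qquad
\lambda_n=\lambda(1-\delta_n)+\frac k{nl}.
$$
The multiplicity of $R$ is non-negative along the near components by
Proposition~\ref{propZ}\,(ii), and along the far components by
Proposition~\ref{propTheta}\,(ii) and (\ref{large}). So $R$ is an effective
$\QQ$-Cartier divisor. By part (i) of the two propositions its support does not
contain $P$.

The group $\Gamma_g$ is transitive on $p_n^{-1}(x)$, so some irreducible curve
$C'$ over $C$ passes through $P$. It is not contained in the support of $R$,
and hence $R.C'\geq0$. The projection formula gives $(\lambda_nL-D).C\geq0$.
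Letting first $n\to\infty$ and then $\lambda\to12$, we obtain
$(12L-D).C\geq0$.

For necessity we use the same two curves as \cite{Hu}. The Satake boundary has
codimension $g\geq2$, so some curve $C\subset D$ is contracted in the Satake
compactification. Then $L.C=0$, and $D.C<0$ because $kL-lD$ is ample. Hence
$b\geq0$ if $aL-bD$ is nef.

Next fix $n\geq3$. The map $t\mapsto\on{diag}(t,i,\dots,i)$ from $\HH_1$ to
$\HH_g$ induces an $\on{SL}(2,\ZZ)$-equivariant morphism
$\iota:X(n)\to\calA_g^*(n)$ from the compact modular curve. The bundle
$\iota^*L$ is that of elliptic modular forms of weight $1$. The divisor
$\iota^*D(n)$ is the reduced sum of the cusps: its multiplicity is $1$ at
$i\infty$ by (D), and at the other cusps by equivariance. The discriminant
$\Delta$ has weight $12$, vanishes to order $n$ at every cusp of $X(n)$, and
has no other zeros. Thus $n\deg\iota^*D(n)=12\deg\iota^*L>0$, and
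$$
\deg\iota^*p_n^*(aL-bD)=(a-12b)\deg\iota^*L .
$$
Hence $a\geq12b$ if $aL-bD$ is nef.
\end{proof}

\begin{proof}[Proof of the corollaries]
If $a>12b>0$, then $aL-bD-\eps(kL-lD)$ is nef for small $\eps>0$, so $aL-bD$ is
ample. The two curves above show that the strict inequalities are also
necessary for ampleness. Since $p_n$ is finite and surjective and
$aL-bD(n)=p_n^*(aL-\frac bnD)$, this proves Corollary~\ref{cor1}. For $g=2,3$
and $n\geq3$ the variety $\calA_g^*(n)$ is smooth with canonical class
$(g+1)L-D(n)$ (see \cite{Nam} and \cite{Mu}), so Corollary~\ref{cor2} is a
special case.
\end{proof}

\end{document}
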